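\documentclass[journal,onecolumn,12pt,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\G}{\overline{G}}
\newcommand{\A}{\overline{\Delta}}
\begin{document}
\title{Fundamental Age-of-Information Limits of Parallel Systems: Pool the Capacity or Split It?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a given capacity delivers fresher information as one channel and when as $k$ independent channels. The channels are non-preemptive queues with general i.i.d.\ service times, and each system is operated with its best sampling and routing policy. If the service time is new better than used in expectation, we prove that no policy on any split of the capacity achieves a smaller average age than the pooled channel. For arbitrary service times, we give an explicit formula for the optimal average age of $k$ channels that holds up to absolute constant factors and one mean service time, and a back-off policy that attains it. The formula reveals an exponential diversity gain due to feedback. For Pareto service times with index $\alpha$, a finite average age is achievable with feedback if and only if $(2^k-1)(\alpha-1)>1$, and without feedback if and only if $k(\alpha-1)>1$. Finally, we identify a single number that decides, up to absolute constants, whether pooling or splitting is better. This criterion holds for all $k\ge2$ and all distributions of finite variance, with or without feedback.
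\end{abstract}

\section{Introduction}
A remote monitor can act only on the information that has reached it, and in sensing and control this information quickly loses its value. The age-of-information measures this loss by the time that has passed since the newest delivered sample was taken~\cite{kaul,survey}. Sampling more often does not necessarily reduce the age, since a packet in service holds up all fresher packets behind it.

A second channel lets fresh packets bypass a slow one. If the total capacity is fixed, however, each channel then runs at half the rate. Fidler, Champati, Widmer, and Noroozi~\cite{fidler} asked which of the two effects prevails and studied the question using tail bounds and simulation. They observed no benefit of parallel M$\mid$D$\mid$1, M$\mid$E$_l$$\mid$1, and D$\mid$E$_l$$\mid$1 queues, but a large benefit for on-off channels with long outages. These findings concern particular distributions and policies. They leave open whether a better policy could reverse the first finding, and which property of the service makes splitting worthwhile.

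An answer requires the best achievable age of both systems. For one channel it is known~\cite{sun}. For several channels in simultaneous use, packets overtake each other and a policy can react to the elapsed service times of all packets in transit. Existing works evaluate specific policies, mostly for exponential service, or compare scheduling rules for given arrivals. We are not aware of an earlier characterization of the optimal age for general service times, even for two channels and up to a constant factor.

We contribute three main results. First, pooling is exactly optimal if the service time is new better than used in expectation (Th.~\ref{th:pool}). This holds against any number of channels, any rates, and any policy with feedback. Second, we determine the optimal average age of $k$ channels for every service time distribution, up to absolute constant factors and one mean service time (Th.~\ref{th:opt}). A comparison with the limit for policies without feedback (Th.~\ref{th:open}) shows that feedback raises the diversity order from $k$ to $2^k-1$. Third, we give a criterion that tells, up to absolute constants, which of the two systems is better (Th.~\ref{th:gain}). Along the way, we prove the ordering that was observed in~\cite{fidler} for classical queues, at all quantiles (Th.~\ref{th:order}).

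Sec.~\ref{sec:model} introduces the model. Sec.~\ref{sec:pool} shows when pooling is optimal. The limits with and without feedback follow in Sec.~\ref{sec:opt} and Sec.~\ref{sec:open}, and the criterion in Sec.~\ref{sec:gain}. We review related works in Sec.~\ref{sec:related} and conclude in Sec.~\ref{sec:conclusions}. All proofs are collected in Sec.~\ref{sec:appendix}.

\section{System Model}
\label{sec:model}
A sensor can be sampled at any time, and each sample is sent as a packet on one of $k$ channels. Channel $i$ is a lossless, non-preemptive, first-come first-served (FCFS) queue with rate $r_i$. A packet with service requirement $S$, in short its size, occupies the channel for $S/r_i$ units of time. The sizes are positive and i.i.d.\ over all packets and channels, with mean $m<\infty$. With $[x]_+=\max\{0,x\}$ we write
\begin{equation*}
\G(x)=\Prob[S>x],\qquad H(x)=\E[S-x]_+,\qquad \|S\|_2=\sqrt{\E S^2},\qquad \kappa=\|S\|_2/m .
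\end{equation*}
Thus, $\kappa^2-1$ is the squared coefficient of variation. The system is empty at time $0$. The age $\Delta(t)$ is $t$ minus the largest time-stamp delivered by time $t$, or $t$ if nothing has been delivered.

A \emph{policy} chooses the sampling times and the channels. It may be randomized, may send on several channels at once, and may use all departures observed so far. It does not know the size of a packet before its departure. A policy is \emph{open-loop} if it does not use the departures. Random splitting and round robin are examples. The average age of a policy is
\begin{equation*}
\limsup_{t\to\infty}\frac1t\int_0^t\E\Delta(u)\,du ,
\end{equation*}
and $\A(r_1,\dots,r_k)$ is its infimum over all policies. For $k$ channels of rate $1$ we write $\A_k$, and $\A_k^\circ$ if the infimum is restricted to open-loop policies. By a change of the time scale, a total capacity $r$ yields $\A_1/r$ if it is pooled and $k\A_k/r$ if it is split evenly.

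It is convenient to look forward in time, as is also done, e.g., in~\cite{dadlani}. Let $T(s)$ be the time from $s$ until the first departure of a packet sampled after $s$. For $s\le t$ we have $\Delta(t)\ge t-s$ if and only if $s+T(s)>t$. Hence,
\begin{equation}
\Delta(t)=\int_0^t 1_{\{s+T(s)>t\}}\,ds
\qquad\text{and}\qquad
\int_0^t\Delta(u)\,du=\int_0^t\min\{T(s),t-s\}\,ds .
\label{eq:forward}
\end{equation}
In a stationary system, $\Delta$ and $T$ have the same distribution.

\section{Optimality of Pooling}
\label{sec:pool}
Bypassing a packet in service is attractive if a new packet is likely to finish sooner. Two standard classes of distributions exclude this.

\begin{definition}[Ageing Classes]
$S$ is new better than used in expectation (NBUE) if $H(x)\le m\G(x)$ for all $x\ge0$, i.e., if $\E[S-x\mid S>x]\le m$. It is new better than used (NBU) if $\G(x+y)\le\G(x)\G(y)$ for all $x,y\ge0$.
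\end{definition}
NBU implies NBUE. Both classes contain the deterministic, exponential, and Erlang distributions, and all others with a non-decreasing hazard rate.

\begin{theorem}[Pooling Is Optimal]
\label{th:pool}
Let $S$ be NBUE and let $\beta>0$ be the solution of $\E\bigl[[S-\beta]_+^2\bigr]=\beta^2$. For all $k\ge1$ and all rates with sum $r$ it holds that
\begin{equation*}
\A(r_1,\dots,r_k)\ \ge\ \A(r)\ =\ \frac{m+\beta}{r}.
\end{equation*}
\end{theorem}
The value on the right is attained by the update-or-wait policy of~\cite{sun}, which samples as soon as the pooled channel is idle and the previous sample is at least $\beta/r$ old. Th.~\ref{th:pool} says that this policy remains optimal if the designer may also divide the capacity in any way. For exponential sizes, no parallel system gets below $1.901\,m/r$.

The proof follows the capacity from a time $s$ until the next fresh delivery. This capacity serves fresh packets, serves old packets, or is idle. We bound each part separately, and the three bounds add up to the optimum of the pooled channel without any loss.

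For the open-loop policies of~\cite{fidler}, the comparison holds for the entire distribution of the age.

\begin{theorem}[Stochastic Order]
\label{th:order}
Let $S$ be NBU and let the arrival rate be less than $r/m$, where $r=\sum_ir_i$. Assume either Poisson arrivals that are split randomly with probabilities $r_i/r$, or periodic arrivals with a uniform phase that are split by round robin over channels of equal rate. Compared with one channel of rate $r$ that is fed by the same arrivals, the stationary ages satisfy
\begin{equation*}
\Prob[\Delta_{\mathrm{pooled}}>x]\le\Prob[\Delta_{\mathrm{parallel}}>x]\qquad\text{for all }x\ge0 .
\end{equation*}
\end{theorem}
This covers the M$\mid$D$\mid$1, M$\mid$M$\mid$1, M$\mid$E$_l$$\mid$1, D$\mid$M$\mid$1, and D$\mid$E$_l$$\mid$1 queues at every stable load.

\section{Optimal Age of Parallel Channels}
\label{sec:opt}
We now drop all assumptions on the distribution. With $\epsilon=2^{1-k}$, define $\Psi_k\in(0,\infty]$ by
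\begin{equation}
\Psi_k^2=2\int_0^\infty x^{\epsilon}H(x)^{1-\epsilon}\,\G(x)\,dx .
\label{eq:psi}
\end{equation}

\begin{theorem}[Optimal Age]
\label{th:opt}
For all $k\ge1$ and all size distributions with mean $m<\infty$ it holds that
\begin{equation*}
\frac{\Psi_k}{4}-\frac m2\ \le\ \A_k\ \le\ 14\,\Psi_k+m .
\end{equation*}
In particular, a finite average age is achievable if and only if $\Psi_k<\infty$.
\end{theorem}
For one channel $\Psi_1=\|S\|_2$. In general,
\begin{equation}
m/\sqrt2\ \le\ \Psi_k\ \le\ m\,\kappa^{2^{1-k}} .
\label{eq:psibounds}
\end{equation}
The lower bound uses $x\ge m-H(x)$ and the substitution $h=H(x)$, and the upper bound is H\"older's inequality. Hence, $\Psi_k/4\le\A_k+m\le17\Psi_k$. Since $\A_k\ge m/(2k)$, see~\eqref{eq:light} below, we also have $\Psi_k/(4k+4)\le\A_k\le16\Psi_k$ without an additive term. With feedback a fast channel can imitate a slower one, so that unequal rates are covered by $\A_k/\max_ir_i\le\A(r_1,\dots,r_k)\le\A_k/\min_ir_i$.

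The upper bound is attained by an explicit policy. Let $b_0(x)=x$ and
\begin{equation}
b_j(x)^2=4\int_0^\infty b_{j-1}(\min\{x,y\})\,\G(y)\,dy,\qquad j=1,\dots,k .
\label{eq:b}
\end{equation}

\begin{definition}[Back-off Policy]
\label{def:backoff}
Suppose that $j<k$ packets are in service, with elapsed service times $e_1\ge\dots\ge e_j$. Then a new sample is sent on an idle channel with stochastic intensity $1/\tau$, where
\begin{equation*}
\tau=\max\bigl\{b_k(\infty),\,b_{k-1}(e_1),\,\dots,\,b_{k-j}(e_j)\bigr\}.
\end{equation*}
No sample is sent while all channels are busy.
\end{definition}
Here, $b_j(x)$ is a sampling interval that suits $j$ channels which have to bridge a period of length $x$. The longer some channels have been blocked, the more sparingly the policy uses the others.

\section{Parallel Channels Without Feedback}
\label{sec:open}
An open-loop policy cannot see which channels are blocked. Its limit depends on a different quantity,
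\begin{equation*}
Q_k=\frac1m\int_0^\infty\bigl(H(x)/m\bigr)^k\,dx .
\end{equation*}
Thus, $mQ_k$ is the mean of the minimum of $k$ independent stationary residual service times, and $Q_k\le Q_1=\kappa^2/2$.

\begin{theorem}[Open-loop Policies]
\label{th:open}
$\A_k^\circ<\infty$ if and only if $Q_k<\infty$. In this case, let $y=\max\{1,Q_k\}^{-2^{-k}}$ and feed channel $i$ with independent Poisson arrivals of load $\rho_i=\frac12y^{2^{i-1}}$. The resulting average age is at most
\begin{equation*}
m+5m/y\ \le\ m+5m\,\kappa^{2^{1-k}} .
\end{equation*}
\end{theorem}

\begin{corollary}[Diversity Order]
\label{cor:pareto}
Let $\G(x)$ be of order $x^{-\alpha}$ for $x\to\infty$, where $\alpha>1$. Then
\begin{equation*}
\A_k<\infty\iff(2^k-1)(\alpha-1)>1,\qquad\qquad\A_k^\circ<\infty\iff k(\alpha-1)>1 .
\end{equation*}
\end{corollary}
One channel requires $\alpha>2$. Two channels require $\alpha>3/2$ without feedback and $\alpha>4/3$ with feedback. Three channels with feedback tolerate the same Pareto tails as seven channels without it.

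For intuition, let $q_j$ be the probability that $j$ channels have been blocked for a long time $x$. A policy that observes this state can lower its sampling rate to about $q_j$ and still pay only a constant in the average age. A further channel is then blocked with probability about $q_jH(x)$. This gives $q_{j+1}\approx q_j^2H(x)$ and $q_k\approx H(x)^{2^k-1}$. Without feedback the rate cannot depend on $x$, and $q_k$ is of order $H(x)^k$.

The loads in Th.~\ref{th:open} are unequal although the channels are identical, and this matters. Let $S=L$ with probability $1/L$ and $S=1$ otherwise, so that $m\le2$ and $\kappa^2$ is of order $L$. Suppose that each channel receives independent Poisson arrivals of the same rate $\lambda$. With probability $(1-e^{-\lambda/2})^k$, all channels receive a packet of size $L$ in $(t-L,t-L/2]$, and then $\Delta(t)\ge L/2$. The average age is therefore at least
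\begin{equation*}
\max\Bigl\{\frac1{k\lambda},\ \frac L2\bigl(1-e^{-\lambda/2}\bigr)^k\Bigr\}\ \ge\ c_kL^{1/(k+1)},
\end{equation*}
where $c_k>0$ depends only on $k$. Th.~\ref{th:open} achieves the order $L^{2^{-k}}$. Already for two channels, even random splitting is thus not within any constant factor of the optimum.

\section{Pooling Versus Splitting}
\label{sec:gain}
We define the gain from splitting as $\Gamma_k=\A_1/(k\A_k)$, and as $\Gamma_k^\circ=\A_1^\circ/(k\A_k^\circ)$ without feedback. Splitting is better if the gain exceeds one. Let $\ell_k$ be the solution of
\begin{equation*}
\E[\ell_k-kS]_+=m .
\end{equation*}
It satisfies $m\le\ell_k\le(k+1)m$. If $k$ channels of rate $1/k$ run at full throughput, then a window of length $\ell_k$ contains on average one complete service.

\begin{theorem}[Criterion]
\label{th:gain}
Let $k\ge2$, $\E S^2<\infty$, and $z=\|S\|_2/\ell_k$. Both $\Gamma=\Gamma_k$ and $\Gamma=\Gamma_k^\circ$ satisfy
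\begin{equation*}
\frac{z}{44+40\sqrt z}\ \le\ \Gamma\ \le\ 12z .
\end{equation*}
If moreover $\log_2\kappa\le2^{k/2-1}$, then $\ell_k/2\le k\A_k\le k\A_k^\circ\le80\,\ell_k$, and hence $z/160\le\Gamma\le12z$.
\end{theorem}
Splitting thus wins by a large factor if and only if $z$ is large, and it loses by a large factor if and only if $z$ is small. Since $\kappa/(k+1)\le z\le\kappa$, a fixed number of channels gives a large gain exactly when the coefficient of variation is large. The size of the gain is limited to $12\kappa$ for any number of channels. For $\kappa\ge2$, Th.~\ref{th:open} shows that $k=1+\lceil\log_2\log_2\kappa\rceil$ channels already achieve a gain of at least $\kappa/(22k)$. Finally, if $\E S^2=\infty$, the pooled channel has infinite average age, and Th.~\ref{th:opt} and Th.~\ref{th:open} tell exactly how many channels are needed to make it finite.

\section{Related Works}
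\label{sec:related}
The closest work is~\cite{fidler}, which poses the question that we study. Parallel exponential queues with random routing are analyzed in~\cite{bhati,doncel}, where~\cite{doncel} also makes a numerical comparison with one faster queue. Exact results for given policies exist for exponential servers with a common queue~\cite{kam}, with failures~\cite{dadlani}, and without a buffer~\cite{erlang}, and for two servers with sampling at will~\cite{chen,dual}.

Regarding optimization, the single-channel problem is solved in~\cite{sun}, and with preemption it is studied in~\cite{li}. The choice among several channels when only one is used at a time is treated in~\cite{pan,selection}. For given arrivals and several NBU servers,~\cite{bedewy} shows that serving the last generated packet first is optimal up to an additive gap. We borrow from that work the comparison of the age with the time since the latest service start. Heavy tails can be beneficial with preemption or infinitely many servers~\cite{talak}, whereas our results concern finitely many non-preemptive servers.

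For the delay, the comparison of one fast with several slow servers is classical~\cite{stidham}. Additional servers are known to weaken the moment conditions for a finite mean delay~\cite{scheller,foss}. Our open-loop threshold $\alpha>1+1/k$ agrees with the one known for a lightly loaded FCFS queue with $k$ servers. The smaller threshold $\alpha>1+1/(2^k-1)$ arises because a sensor with feedback can throttle its own traffic. The first-passage argument in Lem.~\ref{lem:nbu} is of a standard type for ageing properties of queues.

\section{Conclusions}
\label{sec:conclusions}
For NBUE service times, no division of the capacity and no policy improves on the best policy for one pooled channel. For general service times, the optimal age of $k$ channels is described by the integral $\Psi_k$, and the ratio $\|S\|_2/\ell_k$ decides up to constants whether splitting pays off. When it does, unequal loads and feedback can each bring an unbounded further improvement.

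Several questions remain. We have not optimized the constants. When $\Psi_k$ is of order $m$ and the second part of Th.~\ref{th:gain} does not apply, we determine $\A_k$ only up to a factor of order $k$. Among open-loop policies, we prove exact optimality of pooling only for the two policies in Th.~\ref{th:order}. Lastly, our service times are independent, so that the Markov channels of~\cite{fidler}, whose state persists from one packet to the next, are not covered.

\section{Appendix}
\label{sec:appendix}
We number the packets in the order of their service starts $a_1\le a_2\le\dots$, with sizes $S_1,S_2,\dots$, and let $N$ be the number of starts in $[0,t]$. The time since the latest start, or since $0$ if there is none, is denoted $\delta(u)$. Clearly, $\Delta(u)\ge\delta(u)$.

Since $\{N\ge n\}$ is independent of $S_n$, Wald's identity $\E\sum_{n\le N}\phi(S_n)=\E N\,\E\phi(S)$ holds for $\phi\ge0$. The elementary renewal theorem, applied to each channel, gives $\E N\le t\sum_ir_i/m+o(t)$. If $\E S^2<\infty$, then $S_{\max}=\max_{n\le N}S_n$ satisfies $\E S_{\max}^2=o(t)$, because $S_{\max}^2\le K+\sum_{n\le N}S_n^21_{\{S_n^2>K\}}$ for every $K$.

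We also use two standard facts~\cite{asmussen}. The stationary waiting time of a stable GI$\mid$GI$\mid$1 queue of rate $1$ with inter-arrival times $A_l$ is distributed as
\begin{equation}
V=\sup_{n\ge0}\sum_{l=1}^n(S_l-A_l).
\label{eq:lindley}
\end{equation}
For Poisson arrivals with load $\rho<1$, $V$ is also the stationary workload. It is then the sum of $K$ independent copies of $R$, where $\Prob[K=n]=(1-\rho)\rho^n$ and $\Prob[R>x]=H(x)/m$ (Pollaczek--Khinchine formula). The first packet that arrives after $s$ starts its service once it has arrived and the old workload is cleared. For one stationary M$\mid$G$\mid$1 queue, therefore,
\begin{equation}
T=\max\{V,X\}+S ,
\label{eq:mg1}
\end{equation}
where $X$ is exponential with mean $m/\rho$, and $V$, $X$, $S$ are independent.

\begin{proof}[{\bf Proof of Th.~\ref{th:pool}}]
We scale time so that $r=1$. The NBUE property gives $\E S^2=2\int_0^\infty H(x)dx\le2m^2$. Under the update-or-wait policy, the times between samples are i.i.d.\ copies of $B=\max\{S,\beta\}$, and the average age is $m+\E B^2/(2\E B)$ by the renewal-reward theorem. The definition of $\beta$ reads $\E(B-\beta)^2=\beta^2$, so this value is $m+\beta$.

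For the lower bound, fix a policy with finite average age. We replace each time-stamp by the service start of the packet, which does not increase the age. Fix $0\le s\le t$ and call a packet fresh if it starts after $s$. The work received by a packet is its time in service multiplied by the rate of its channel.

\emph{Fresh packets.} Let $\vartheta\in[s,t]$ be a stopping time of the observed history. If a packet is in service at $\vartheta$ and has received work $x$, then the history up to $\vartheta$ is the same for all values of its size above $x$. Given this history, its remaining size thus has mean
\begin{equation}
\E[S-x\mid S>x]\le m .
\label{eq:residual}
\end{equation}
Whether a packet starts in $(s,\vartheta]$ does not depend on its own size. So the expected total size of these packets is $m$ times their expected number. Subtract the remaining sizes using~\eqref{eq:residual}. It follows that the expected work $\E W(\vartheta)$ received by fresh packets until $\vartheta$ is at least $m$ times the expected number of fresh departures until $\vartheta$. Hence,
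\begin{equation}
\E W(\vartheta)\ge m\,\Prob[s+T(s)\le\vartheta].
\label{eq:fresh}
\end{equation}

\emph{Old packets.} From now on $\vartheta=\min\{s+T(s),t\}$. Let $Y_i(s)$ be the remaining service time at $s$ of the packet in service on channel $i$, or zero if there is none. Define the stopping time $\vartheta_i=\min\{\vartheta,s+Y_i(s)\}$. Until $\vartheta_i$, fresh packets are served at a total rate of at most $1-r_i$, and~\eqref{eq:fresh} applied to $\vartheta_i$ gives
\begin{equation*}
m\,\Prob[s+T(s)\le\vartheta_i]\le(1-r_i)\,\E[\vartheta_i-s].
\end{equation*}
If the old packet is still in service at $\vartheta_i$, then $s+T(s)\le\vartheta_i$ or $s+Y_i(s)>t$. By~\eqref{eq:residual},
\begin{equation*}
r_i\,\E[s+Y_i(s)-\vartheta_i]\le m\,\Prob[s+T(s)\le\vartheta_i]+m\,\Prob[s+Y_i(s)>t].
\end{equation*}
Combining the two inequalities yields
\begin{equation}
\E[\vartheta_i-s]\ge r_i\,\E Y_i(s)-m\,\Prob[s+Y_i(s)>t].
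\label{eq:old}
\end{equation}

\emph{Capacity balance.} Let $\iota(u)\in[0,1]$ be the total rate of the channels that are idle at time $u$. The capacity offered in $(s,\vartheta]$ is
\begin{equation*}
\vartheta-s=W(\vartheta)+\sum_ir_i(\vartheta_i-s)+\int_s^\vartheta\iota(u)\,du .
\end{equation*}
We take expectations and integrate over $s\in[0,t]$. By~\eqref{eq:forward}, the left-hand side becomes $\E\int_0^t\Delta$ and the last term becomes $\E\int_0^t\iota\Delta$. By~\eqref{eq:fresh} and~\eqref{eq:forward}, the first term is at least $m(t-\E\Delta(t))$. For the second term we use~\eqref{eq:old}. A packet $n$ that departs from channel $i$ by time $t$ contributes $S_n^2/2$ to $r_i^2\int_0^tY_i(s)ds$, and at most $k$ of the $N$ packets are unfinished at $t$. Further, $r_i\int_0^t1_{\{s+Y_i(s)>t\}}ds\le S_{\max}$. Altogether,
\begin{equation}
\E\int_0^t\Delta\ \ge\ mt+\tfrac12\E N\,\E S^2+\E\int_0^t\iota\Delta-m\E\Delta(t)-o(t).
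\label{eq:balance}
\end{equation}

\emph{Idle capacity.} The capacity offered in $[0,t]$ satisfies $t\le\sum_{n\le N}S_n+\int_0^t\iota$, and so
\begin{equation*}
\beta t\le\beta m\,\E N+\beta\,\E\int_0^t\iota .
\end{equation*}
The age grows with slope one, and packet $n$ can reset it only to the value $S_n/r_i\ge S_n$. Therefore,
\begin{equation*}
\int_0^t\iota\,(\beta-\Delta)\le\int_0^t[\beta-\Delta]_+\le\frac{\beta^2}2+\frac12\sum_{n\le N}[\beta-S_n]_+^2 .
\end{equation*}
Inserting both into~\eqref{eq:balance} gives
\begin{equation*}
\E\int_0^t\Delta-(m+\beta)t\ \ge\ \tfrac12\E N\Bigl(\E S^2-2\beta m-\E\bigl[[\beta-S]_+^2\bigr]\Bigr)-m\E\Delta(t)-o(t).
\end{equation*}
The term in parentheses equals $\E\bigl[[S-\beta]_+^2\bigr]-\beta^2=0$. As the average age is finite, $\E\Delta(t)$ is bounded along some sequence $t\to\infty$. Dividing by $t$ along this sequence completes the proof.
\end{proof}

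\begin{lemma}[NBU Age]
\label{lem:nbu}
Let $S$ be NBU, let $V$ be given by~\eqref{eq:lindley}, and let $X$ be exponential or zero, all independent. Then $D=S+\max\{V,X\}$ is NBU.
\end{lemma}
\begin{proof}
We show that given $D>x$, the excess $D-x$ is stochastically at most $D$. Given $S>x$, this follows from the NBU property of $S$. Otherwise, condition on $S=x-x'$ with $x'\ge0$, and on which of the independent events $\{V>x'\}$ and $\{X>x'\}$ occur. At least one does, and $D-x=\max\{[V-x']_+,[X-x']_+\}$. The second entry is zero or distributed as $X$.

If $V>x'$, consider the first $n$ at which the walk in~\eqref{eq:lindley} exceeds $x'$. Given $n$, $A_n$, and the earlier steps, $S_n$ is conditioned to exceed a non-negative level. So the overshoot is stochastically at most $S$. The supremum of the walk after step $n$ adds an independent copy of $V$. In all cases, $D-x$ is thus stochastically at most $\max\{S+V,X\}\le D$.
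\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:order}}]
For Poisson arrivals, all channels and the pooled channel have the same load. Let $D$ be the variable~\eqref{eq:mg1} for a channel of rate $1$ with this load. The channels are independent and $D$ is NBU by Lem.~\ref{lem:nbu}. Hence,
\begin{equation*}
\Prob[\Delta_{\mathrm{parallel}}>x]=\prod_i\Prob[D>r_ix]\ge\Prob[D>rx]=\Prob[\Delta_{\mathrm{pooled}}>x].
\end{equation*}
For arrivals with period $w$, let $r_i=1$ and let $D=S+V$ be the stationary sojourn time of a channel with period $kw$. It is NBU by Lem.~\ref{lem:nbu}, and the sojourn time of the pooled channel is distributed as $D/k$. Given that the next arrival occurs after $u$ units of time,
\begin{equation*}
\Prob[T_{\mathrm{parallel}}>x]=\prod_{i=0}^{k-1}\Prob[D>x-u-iw]\ge\Prob[D>x-u]^k\ge\Prob[D>k(x-u)]=\Prob[T_{\mathrm{pooled}}>x].
\end{equation*}
Averaging over $u$ completes the proof.
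\end{proof}

Both bounds of Th.~\ref{th:opt} lead to $k$ nested square roots, which the next lemma reduces to one integral. For a non-decreasing function $f\ge0$ and $0<a\le1$, let
\begin{equation*}
J_a(f)=\int_0^\infty f(x)^aH(x)^{1-a}\G(x)\,dx ,
\end{equation*}
so that $\Psi_k^2=2J_\epsilon(\mathrm{id})$ for the identity function $\mathrm{id}$.

\begin{lemma}[Nested Roots]
\label{lem:roots}
Let $0<a\le1/2$, $g(x)^2=\int_0^xf(y)\G(y)dy$, and $b(x)^2=4\int_0^\infty f(\min\{x,y\})\G(y)dy$. Then
\begin{equation*}
J_{2a}(g)\ge(a/2)^aJ_a(f)\qquad\text{and}\qquad J_{2a}(b)\le4^a\,\frac{1-a/2}{1-a}\,J_a(f).
\end{equation*}
\end{lemma}
\begin{proof}
The substitution $h=H(x)$ maps $\{x\ge0:\G(x)>0\}$ bijectively onto $(0,m]$, with $dh=-\G(x)dx$. Regard $f,g,b$ as non-increasing functions of $h$, and let $f(h)=0$ for $h>m$. Then
\begin{equation*}
J_a(f)=\int_0^mf(h)^ah^{1-a}dh,\qquad g(h)^2=\int_h^\infty f(v)dv,\qquad b(h)^2=4\int_0^mf(\max\{h,v\})dv .
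\end{equation*}
Let $\theta=2(1-a)/a$. Jensen's inequality for the density $p(v)=\theta h^\theta v^{-\theta-1}$ on $(h,\infty)$ gives $g(h)^{2a}\ge\int_h^\infty f(v)^ap(v)^{1-a}dv$. Multiplying by $h^{1-2a}$ and integrating first over $h\in(0,v)$, we obtain
\begin{equation*}
J_{2a}(g)\ge\frac{\theta^{1-a}}{(2+\theta)(1-a)}J_a(f)=\theta^{-a}J_a(f)\ge(a/2)^aJ_a(f).
\end{equation*}
A non-increasing $\phi\ge0$ satisfies $\int_0^v\phi\ge v\phi(v)$, and hence $(\int_0^m\phi)^a\le a\int_0^m\phi(v)^av^{a-1}dv$. With $\phi(v)=f(\max\{h,v\})$ this gives
\begin{equation*}
b(h)^{2a}\le4^a\Bigl(h^af(h)^a+a\int_h^mf(v)^av^{a-1}dv\Bigr).
\end{equation*}
Multiplying by $h^{1-2a}$ and integrating yields $J_{2a}(b)\le4^a\bigl(1+\frac a{2-2a}\bigr)J_a(f)$, as claimed.
\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:opt}, lower bound}]
Let $M(x)=\E\min\{S,x\}=\int_0^x\G$, and define
\begin{equation*}
g_0(x)=\frac{x+M(x)}2,\qquad g_j(x)^2=\int_0^xg_{j-1}\G,\qquad f_j=g_j-\frac M2,\qquad F_j(x)=\int_0^xf_j .
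\end{equation*}
Since $M(x)^2=2\int_0^xM\G$, we have $f_0(x)=x/2$ and, for $j\ge1$,
\begin{equation}
f_j(x)^2+f_j(x)M(x)=\int_0^xf_{j-1}\G=\E F_{j-1}(\min\{S,x\}).
\label{eq:f}
\end{equation}
We claim that $f_j(0)=0$ and $0\le f_j'\le1/2$ almost everywhere. Assume this for $j-1$. Then $g_{j-1}\ge M/2$, so that $g_j\ge M/2$ and $f_j\ge0$. Also,~\eqref{eq:f} gives $f_jM\le f_{j-1}M$. Differentiating~\eqref{eq:f} yields $(2f_j+M)f_j'=(f_{j-1}-f_j)\G$. The claim follows because $f_{j-1}(x)\G(x)\le x\G(x)/2\le M(x)/2$.

For $c,x\ge0$, the bounds on $f_j'$ imply
\begin{align*}
F_j(x+c)-c^2/2&\le F_j(x)+cf_j(x)-c^2/4\le F_j(x)+f_j(x)^2,\\
F_j(x)&\le\E F_j([x-S]_+)+f_j(x)M(x).
\end{align*}
Together with~\eqref{eq:f},
\begin{equation}
F_j(x+c)\le c^2/2+\E F_{j-1}(\min\{S,x\})+\E F_j([x-S]_+).
\label{eq:bellman}
\end{equation}

Next, we prove by induction on $j$ that every policy for $j$ initially idle channels satisfies
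\begin{equation}
\E\int_0^v\delta(u)\,du\ge F_j(v)\qquad\text{for all }v\ge0,
\label{eq:induction}
\end{equation}
even if it is told the size of each packet when its service starts. For $j=0$, the left-hand side is $v^2/2\ge F_0(v)$. For $j\ge1$, divide $[0,v]$ into cycles. A cycle begins with some remaining horizon $v'$ and waits for the first service start, where ties are broken by the packet number. Let this take $c$ units of time and let $x=v'-c$. If there is no further start before the horizon, let $c=v'$. The cycle ends when this packet departs or the horizon is reached. The remaining horizon is then $v''=[x-S]_+$, where the size $S$ of the packet is independent of the history before its start.

The waiting period contributes at least $c^2/2$ to $\int\delta$. For the following $\min\{S,x\}$ units of time, one channel is blocked. Given $S$ and the history so far, the starts on the other channels form a policy for $j-1$ channels. A channel that is still busy counts as one that this policy leaves unused. By induction, this period contributes at least $F_{j-1}(\min\{S,x\})$ in conditional expectation. By~\eqref{eq:bellman}, the expected contribution of the cycle is thus at least $\E[F_j(v')-F_j(v'')]$. The sizes are positive and i.i.d., so the remaining horizon reaches zero almost surely. Summing over the cycles proves~\eqref{eq:induction}.

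As $\Delta\ge\delta$, we conclude that $\A_k\ge\lim_{t\to\infty}F_k(t)/t=g_k(\infty)-m/2$. Finally, apply Lem.~\ref{lem:roots} with $a=2^{-1},\dots,2^{1-k}$ and use $g_0\ge\mathrm{id}/2$. Since $\sum_{i\ge1}(i+1)2^{-i}=3$,
\begin{equation*}
g_k(\infty)^2=J_1(g_{k-1})\ge2^{-\epsilon}\prod_{i=1}^{k-1}2^{-(i+1)2^{-i}}J_\epsilon(\mathrm{id})\ge\frac{J_\epsilon(\mathrm{id})}8=\frac{\Psi_k^2}{16}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:opt}, upper bound}]
Assume $\Psi_k<\infty$ and let $\tau_0=b_k(\infty)$. We apply Lem.~\ref{lem:roots} with $a=2^{-1},\dots,2^{1-k}$. The factors $4^a$ multiply to at most $4$, and the factors $(1-a/2)/(1-a)$ telescope to at most $2$. Hence,
\begin{equation*}
\tau_0^2=4J_1(b_{k-1})\le32J_\epsilon(\mathrm{id})=16\Psi_k^2 .
\end{equation*}
By induction in~\eqref{eq:b}, each $b_j(x)$ is non-decreasing, $b_j(x)/x$ is non-increasing, and for $j\ge1$ also $b_j(x)^2/x$ is non-increasing. Thus, $b_j(v-y)\ge b_j(v)\sqrt{1-y/v}$ for $0\le y\le v$ and $j\ge1$.

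The function $b_{j-1}(y)\G(y)/y$ is non-increasing. The function $(1-y/v)^{-1/2}$ is increasing and has mean $8/3$ under the density $2y/v^2$ on $(0,v)$. Chebyshev's inequality for oppositely ordered functions therefore gives
\begin{equation}
\int_0^v\frac{b_{j-1}(y)\G(y)}{b_j(v-y)}\,dy\le\frac{8}{3\,b_j(v)}\int_0^vb_{j-1}(y)\G(y)\,dy\le\frac23\,b_j(v).
\label{eq:contraction}
\end{equation}

Run the policy of Def.~\ref{def:backoff}, realized by thinning a Poisson process of rate $1/\tau_0$, and denote its intensity by $\lambda(u)$. Let $U_0=\tau_0$. For $1\le i\le k$, let $U_i(t)=b_{k-i}(e_i(t))$ if at least $i$ packets are in service at $t$, and $U_i(t)=0$ otherwise. For the analysis we use the filtration in which each size is revealed at the service start. This does not change the intensity, since the Poisson process is independent of the sizes. First,
\begin{equation*}
\E U_1(t)\le\frac1{\tau_0}\int_0^tb_{k-1}(y)\G(y)\,dy\le\frac{\tau_0}4 .
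\end{equation*}
Now fix $t$ and $1\le i<k$. Let $t_i$ be the start time of the $i$-th packet that starts by $t$ and departs after $t$. This is a stopping time in the enlarged filtration. If there is no such packet, then $U_i(t)=U_{i+1}(t)=0$. Otherwise, $U_i(t)=b_{k-i}(t-t_i)$. For $u\in(t_i,t]$ we have $e_i(u)\ge u-t_i$, and hence $\lambda(u)\le1/b_{k-i}(u-t_i)$. Further,
\begin{equation*}
U_{i+1}(t)\le\sum_{n:\,t_i<a_n\le t}b_{k-i-1}(t-a_n)\,1_{\{S_n>t-a_n\}} .
\end{equation*}
Given the history at $t_i$, the mean of this sum is at most the left-hand side of~\eqref{eq:contraction} with $j=k-i$ and $v=t-t_i$. So $\E U_{i+1}(t)\le\frac23\E U_i(t)$, and
\begin{equation*}
\sum_{i=0}^k\E U_i(t)\le\tau_0+\frac34\tau_0\le7\Psi_k .
\end{equation*}

If all channels are busy, then $\delta=e_k=U_k$. Otherwise, $\delta\le\delta^2/(4\tau)+\tau$ with $\tau=1/\lambda\le\sum_iU_i$. In both cases $\delta\le\lambda\delta^2/4+\sum_iU_i$. Moreover,
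\begin{equation*}
\E\int_0^t\lambda\delta^2=\E\sum_{n\le N}\delta(a_n-)^2\le2\,\E\int_0^t\delta .
\end{equation*}
It follows that $\E\int_0^t\delta\le14\Psi_kt$.

Finally, let $Z(s)$ be the time from $s$ to the next start. Then $T(s)$ is at most $Z(s)$ plus the size of that packet, which has mean $m$. Since $\int_0^t\min\{Z(s),t-s\}ds=\int_0^t\delta$, we obtain from~\eqref{eq:forward} that $\E\int_0^t\Delta\le(14\Psi_k+m)t$.
\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:open}}]
Let $Q_k<\infty$. The workload of an initially empty queue is stochastically at most the stationary workload. By~\eqref{eq:forward} and~\eqref{eq:mg1}, the average age is thus at most $\E\min_iT_i$, where the $T_i=\max\{V_i,X_i\}+S_i$ are independent and belong to the loads $\rho_i$. Let $I$ be the smallest index that minimizes $V_i$. Then
\begin{equation*}
\E\min_iT_i\le\E\min_iV_i+\E X_I+m .
\end{equation*}
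The event $I=i$ requires $V_1,\dots,V_{i-1}>0$. Therefore,
\begin{equation*}
\E X_I\le m\sum_{i=1}^k\frac{\rho_1\cdots\rho_{i-1}}{\rho_i}=\frac my\sum_{i=1}^k2^{2-i}\le\frac{4m}y .
\end{equation*}
Write $V_i=\sum_{l\le K_i}R_{i,l}$. The minimum is subadditive in each of its non-negative arguments, so $\min_iV_i\le\sum_{l_1\le K_1}\cdots\sum_{l_k\le K_k}\min_iR_{i,l_i}$. With $\E K_i\le2\rho_i$,
\begin{equation*}
\E\min_iV_i\le mQ_k\prod_i2\rho_i=mQ_k\,y^{2^k-1}\le\frac my .
\end{equation*}
This proves $\E\min_iT_i\le m+5m/y$.

Now let $Q_k=\infty$ and fix any open-loop policy. For $l\ge1$, let $\xi^u_i(l)=1$ if a packet is assigned to channel $i$ during $(u-l,u-l+1]$, and $\xi^u_i(l)=0$ otherwise. For a binary array $\xi$ and an integer $x\ge1$, let $\phi_x(\xi)=\prod_i\chi_{i,x}(\xi)$, where
\begin{equation*}
\chi_{i,x}(\xi)=\begin{cases}1,&\text{if }\xi_i(l)=0\text{ for all }l\le x,\\ 1-\exp\bigl(-\sum_{l>x}\xi_i(l)\G(l)\bigr),&\text{otherwise.}\end{cases}
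\end{equation*}
A packet in slot $l>x$ with a size above $l$ blocks its channel beyond time $u$. Given the schedule, channel $i$ hence delivers no sample from $(u-x,u]$ by time $u$ with probability at least $\chi_{i,x}(\xi^u)$, independently of the other channels. So $\Prob[\Delta(u)\ge x]\ge\E\phi_x(\xi^u)$ for $u\ge x$.

The space of binary arrays is compact in the product topology, and $\phi_x$ is continuous since $\sum_l\G(l)\le m$. Let $u$ be uniform on $[0,t]$. Along some sequence $t\to\infty$, the array $\xi^u$ converges in distribution to an array $\xi$. This limit is stationary in $l$, because a shift by one slot turns $\xi^u$ into $\xi^{u-1}$. The average age is at least $\E\sum_{x\ge1}\phi_x(\xi)$.

By the ergodic theorem, almost surely each row of $\xi$ either vanishes or has a positive density $\lambda_i$. In the second case, for all large $x$ and all $v\ge2x$, the row has at least $\lambda_i(v-2x)/2$ ones in the slots $x<l<v$. Taking $v=S$ and averaging gives $\sum_{l>x}\xi_i(l)\G(l)\ge\lambda_iH(2x)/2$. Thus, $\phi_x(\xi)\ge cH(2x)^k$ for all large $x$, with a random $c>0$. As $Q_k=\infty$, the sum over $x$ diverges almost surely.
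\end{proof}

\begin{proof}[{\bf Proof of Cor.~\ref{cor:pareto}}]
$H(x)$ is of order $x^{1-\alpha}$. The integrand in~\eqref{eq:psi} is then of order $x^{1-\alpha(2-\epsilon)}$, which is integrable at infinity if and only if $\alpha>2/(2-\epsilon)=2^k/(2^k-1)$. Likewise, $Q_k<\infty$ if and only if $k(\alpha-1)>1$.
\end{proof}

\begin{proof}[{\bf Proof of Th.~\ref{th:gain}}]
\emph{Pooled channel.} Th.~\ref{th:open} gives $\A_1^\circ\le6\|S\|_2$. For a lower bound, let $\gamma=\|S\|_2$. The starts divide $[0,t]$ into gaps $B_0,\dots,B_N$, where $B_n\ge S_n$ for $1\le n<N$. Using $B^2/4\ge\gamma B/2-\gamma^2/4$,
\begin{equation*}
\int_0^t\delta=\sum_{n=0}^N\frac{B_n^2}2\ge\frac14\sum_{n\le N}S_n^2-\frac{S_{\max}^2}4+\frac{\gamma t}2-\frac{(N+1)\gamma^2}4 .
\end{equation*}
The right-hand side has mean $\gamma t/2-o(t)$. Hence,
\begin{equation}
\|S\|_2/2\le\A_1\le\A_1^\circ\le6\|S\|_2 .
\label{eq:pooled}
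\end{equation}

\emph{Parallel channels, lower bound.} Let $x_k=\ell_k/k$, so that $\E[x_k-S]_+=m/k$. The function $\E[x-S]_+$ is convex and vanishes at $0$. It is therefore at most $xm/\ell_k$ for $x\le x_k$, and at least $xm/\ell_k$ for $x\ge x_k$. The time in $[0,t]$ during which $\Delta\le x$ is at most $x+\sum_{n\le N}[x-S_n]_+$. For $x\le x_k$, its mean is at most $tx/x_k+o(t)$. Integrating over $x\le x_k$ gives
\begin{equation}
\A_k\ge\frac{x_k}2=\frac{\ell_k}{2k}\ge\frac m{2k}.
\label{eq:light}
\end{equation}
This step does not require a finite variance.

\emph{Parallel channels, upper bound.} Let $k/3\le j<k$. Feed $j$ channels with independent Poisson arrivals of load $1/2$, and use the policy of Th.~\ref{th:open} on the other $k-j$ channels. For a channel with load $1/2$, we have $\Prob[V=0]=1/2$ in~\eqref{eq:mg1}, and $\Prob[X\le v]\ge(1-e^{-1})v/(2m)$ for $0\le v\le2m$. Consequently,
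\begin{equation*}
\Prob[T_i\le x]\ge\frac{\E[x-S]_+}{7m}\qquad\text{for }x\le2m .
\end{equation*}
The probability that all $j$ variables $T_i$ exceed $x$ is thus at most $e^{-x/(21x_k)}$ for $x_k\le x\le2m$, and at most $(6/7)^j$ for $x\ge2m$. The two groups of channels are independent. Integrating the tail of $\min_iT_i$, and bounding the second group as in the proof of Th.~\ref{th:open}, we find
\begin{equation}
\A_k^\circ\le22x_k+(6/7)^j\bigl(m+5m\,\kappa^{2^{1-(k-j)}}\bigr).
\label{eq:mixed}
\end{equation}
For $k\ge3$, choose $j=k-2$ and note that $k(6/7)^{k-2}\le3.25$. For $k=2$, use Th.~\ref{th:open} directly. In both cases,
\begin{equation*}
k\A_k^\circ\le22\ell_k+20m\sqrt\kappa\le22\ell_k+20\sqrt{\ell_k\|S\|_2}=\ell_k(22+20\sqrt z).
\end{equation*}
With~\eqref{eq:pooled} and~\eqref{eq:light}, this proves the first claim.

If $\log_2\kappa\le2^{k/2-1}$, choose $j=\lfloor k/2\rfloor$. The last factor in~\eqref{eq:mixed} is then at most $11m$, and $k(6/7)^{\lfloor k/2\rfloor}\le5.2$. Hence, $k\A_k^\circ\le22\ell_k+58m\le80\ell_k$.
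\end{proof}
\end{document}
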